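\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
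\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{#1}}\ }

\title{\large\textbf{Small-time global exact controllability for the Hall-magnetohydrodynamic model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the three-dimensional viscous and resistive Hall-MHD system is globally exactly controllable, in any positive time, by a force and an electromotive force supported in an arbitrary open set. On the torus, every state of finite energy can be driven to every smooth trajectory with the same magnetic flux, and the controlled solution is smooth if the initial state is. In a bounded domain with perfectly conducting and perfectly slipping walls, every state of finite energy and zero flux can be driven to rest. The Hall term makes the linearized system dispersive at leading order, and it makes the dissipation of energy supercritical. We handle the first difficulty by analytic estimates on the adjoint system. For the second one, we prove a local controllability theorem which requires smallness in $L^2$ only and applies directly to Leray--Hopf solutions.
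\end{abstract}

{\small\tableofcontents}

\section{Introduction}
This article deals with the controllability of the Hall-magnetohydrodynamic (Hall-MHD) system. Its unknowns are the velocity $u$, the pressure $p$ and the magnetic field $B$ of an incompressible conducting fluid which fills a three-dimensional region $\Omega$. They satisfy
\begin{equation}\label{HMHD}
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=J\times B+f,\\
\partial_tB+\curl\big(\eta J+hJ\times B-u\times B\big)=\curl E,\\
\dv u=\dv B=0,\qquad J=\curl B.
\end{cases}
\end{equation}
The viscosity $\nu>0$, the resistivity $\eta>0$ and the Hall parameter $h\in\R$ are arbitrary fixed constants. The controls are the force $f$ and the electromotive force $E$, which enters through Ohm's law and thus respects the constraint $\dv B=0$.

The choice $h=0$ gives the classical MHD equations. The Hall term $h\curl(J\times B)$ expresses that the magnetic field is carried by the electrons, whose velocity is $u-hJ$, and not by the ions. It matters at small scales, for instance in magnetic reconnection. The model goes back to Lighthill \cite{Lighthill}, and it is derived from two-fluid and kinetic descriptions in \cite{ADFL}. Our subject is the case $h\neq0$.

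\medskip
{\bf Main results.} We consider two geometries:
\begin{enumerate}
\item[{\bf (P)}] $\Omega$ is the torus $\T^3:=(\R/2\pi\Z)^3$;
\item[{\bf (B)}] $\Omega$ is a smooth, bounded and connected open subset of $\R^3$, with outward normal $n$, and the wall is perfectly slipping and perfectly conducting:
\begin{equation}\label{BC}
u\cdot n=B\cdot n=0,\qquad \curl u\times n=0,\qquad \big(\eta J+hJ\times B-u\times B\big)\times n=0\qquad\text{on }\partial\Omega.
\end{equation}
\end{enumerate}
Let $L^2_\sigma$ be the space of square integrable divergence-free fields on $\Omega$, tangent to the boundary in case {\bf (B)}, and let
$$\mathcal H:=\{\beta\in L^2_\sigma\ :\ \curl\beta=0\}.$$
This space has finite dimension. It consists of the constant fields on the torus, and it is trivial in a simply connected domain. The orthogonal projection of $B$ on $\mathcal H$ measures the magnetic flux, and no control can modify it. The conditions on $B_0$ in the two theorems below are therefore necessary. Leray--Hopf solutions are defined in Section \ref{Sec-Weak}.

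\begin{theo}\label{Thm-Torus}
Let $\Omega=\T^3$, let $T>0$ and let $\omega\subset\T^3$ be open and non-empty. Let $(\bar u,\bar B)$ be a smooth solution of \eqref{HMHD} on $[0,T]\times\T^3$ with $f=E=0$. For every $(u_0,B_0)\in L^2_\sigma\times L^2_\sigma$ such that
$$\int_{\T^3}B_0=\int_{\T^3}\bar B(0),$$
there exist controls $f,E\in C^\infty_c((0,T)\times\omega)$ and a Leray--Hopf solution $(u,B)$ of \eqref{HMHD} on $[0,T]$ with
$$(u,B)(0)=(u_0,B_0)\qquad\text{and}\qquad (u,B)(T)=(\bar u,\bar B)(T).$$
If $(u_0,B_0)$ is smooth, the controls can be chosen so that $(u,B)$ is smooth on $[0,T]\times\T^3$. It is then the only Leray--Hopf solution with these data and controls.
\end{theo}

\begin{theo}\label{Thm-Walls}
Let $\Omega$ be as in {\bf (B)}, let $T>0$ and let $\omega\subset\Omega$ be open and non-empty. For every $(u_0,B_0)\in L^2_\sigma\times L^2_\sigma$ with $B_0$ orthogonal to $\mathcal H$, there exist controls $f,E\in C^\infty_c((0,T)\times\omega)$ and a Leray--Hopf solution $(u,B)$ of \eqref{HMHD}--\eqref{BC} on $[0,T]$ with
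$$(u,B)(0)=(u_0,B_0)\qquad\text{and}\qquad (u,B)(T)=(0,0).$$
\end{theo}

\begin{rem}
For rough data, the proofs do not select a favourable weak solution. The control is built on a sequence of consecutive time intervals, and on each of them it depends only on the past of the solution. On each interval one may follow any Leray--Hopf solution issued from the current state, and the target is always reached. We do not claim that a single control, fixed in advance, works for all weak solutions.
\end{rem}

To our knowledge, no controllability result, local or global, was available for $h\neq0$. The only related work we know of is \cite{Hochgerner}, on feedback stabilization. For $h=0$, local exact controllability to trajectories was studied in \cite{BHPS}, and Badra \cite{Badra} obtained it with a localized divergence-free magnetic control. Rissel and Wang \cite{RW} proved small-time global approximate controllability with Navier boundary conditions, with an additional pressure-like term in the induction equation in dimension three, and they raised the question of global exact controllability. More recent global results for $h=0$ can be found in \cite{LSZ,DRX} and in the references of \cite{DRX}.

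For the Navier--Stokes equations, global exact controllability is proved in three stages \cite{CF,FI99,CMS}. Coron's return method brings the solution close to the target in $L^2$. Parabolic smoothing turns this into closeness in a space of strong solutions. A local theorem, based on a Carleman estimate, finishes the job. The Hall term obstructs the last two stages, for the following reasons.
\begin{enumerate}
\item \emph{The linearized system is not a lower order perturbation of heat equations.} Near a magnetic field $\bar B$, the principal part of the induction equation is $\partial_t-\eta\Delta+h(\bar B\cdot\nabla)\curl$. On divergence-free fields, the symbol of its spatial part has the eigenvalues
\begin{equation}\label{whistler}
\eta|\xi|^2\pm ih|\xi|\,\big(\bar B(t,x)\cdot\xi\big),
\end{equation}
which describe damped whistler waves. Dispersion and dissipation have the same order. This also happens for the Navier--Stokes--Korteweg system near a constant state, where the adjoint equations can be reduced to complex heat equations \cite{TS}. Here the eigenvalues are not polynomial in $\xi$, they depend on $(t,x)$, and they cross.
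\item \emph{The dissipation is supercritical.} Without the velocity, the induction equation is invariant under $B\mapsto B(\lambda^2t,\lambda x)$, so its critical Sobolev space is $\dot H^{3/2}$. The energy inequality only provides times at which $B$ is small in $H^1$. Leray's argument for the existence of intervals of regularity does not apply, see the discussion in \cite{JS}.
\end{enumerate}
For the first point, we show that smooth trajectories of any size are analytic in space. We then observe that the dispersive part of \eqref{whistler} comes from a skew-symmetric form, which remains negligible after conjugation by $e^{\sigma|D|}$ if $\sigma$ is small. For the second point, we do without the smoothing stage: Theorem \ref{Thm-Local} gives local exact controllability from data which are close to the target in $L^2$ only.

\medskip
{\bf Cauchy theory.} Global weak solutions were constructed in \cite{ADFL,CDL}, strong solutions in \cite{CDL,DT}, and weak-strong uniqueness was proved in \cite{DS}. Weng \cite{Weng} obtained the analyticity of small solutions in $\R^3$. We prove the versions of these results that we use.

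\medskip
{\bf Open problems.} In a bounded domain we only reach the state of rest. Other targets would require an observability estimate up to the wall for the operator behind \eqref{whistler}. The slip condition in \eqref{BC} is the one for which potential flows create no boundary layer. It would be natural to allow friction, as in \cite{CMS,RW}, or the no-slip condition, treated for the Navier--Stokes equations in the recent preprint \cite{NoSlip}. Finally, we use two controls and leave open whether one of them can be removed.

\medskip
\noindent{\bf Outline of the article.} Section \ref{Sec-Weak} collects stability estimates for weak and smooth solutions. Section \ref{Sec-Strategy} states a global approximate theorem, a local exact theorem and the estimates needed on the adjoint system. These estimates are proved in Section \ref{Sec-Per} on the torus and in Section \ref{Sec-Bd} in a bounded domain. The local theorem is proved in Section \ref{Sec-Local}, the approximate one in Section \ref{Sec-Global}, and the main results in Section \ref{Sec-Main}. The Appendix contains the proofs concerning smooth solutions.

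\begin{notation}
The norm and the scalar product of $L^2(\Omega)$ are written $\|\cdot\|$ and $\la\cdot,\cdot\ra$, and $\PP$ is the orthogonal projection on $L^2_\sigma$. States are written $y=(u,B)$ and controls $g=(f,E)$. On the torus, $\hat z_k$ are the Fourier coefficients of $z$, $m(D)$ is the Fourier multiplier with symbol $m(k)$, $\la k\ra:=(1+|k|^2)^{1/2}$ and $\|z\|_{H^s}:=\|\la D\ra^sz\|$. The positive constants $c$ and $C$ may change from line to line. Unless otherwise stated, they depend only on $\Omega$, $\omega$, $\nu$, $\eta$, $h$, $T$ and the target trajectory. The constants $C_k$ also depend on the integer $k$.
\end{notation}

\section{Stability estimates for the Hall-MHD system}\label{Sec-Weak}

\subsection{Functional setting}
We set
$$\bH:=L^2_\sigma\times L^2_\sigma,\qquad \bH_0:=\{(v,b)\in\bH:\ b\perp\mathcal H\},\qquad \bV:=\bH\cap H^1,\qquad\bV_0:=\bH_0\cap H^1,$$
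and $\bW:=\bH\cap H^3\subset W^{1,\infty}$. For $y=(u,B)$, $z=(v,b)$ and $z'=(v',b')$, let
\begin{align*}
a(z,z')&:=\int_\Omega\nu\curl v\cdot\curl v'+\eta\curl b\cdot\curl b',\qquad\qquad \cC z:=(v,\curl b),\\
q(y,z,z')&:=\int_\Omega(u\cdot\nabla v)\cdot v'+(v'\times B)\cdot\curl b-(v\times B)\cdot\curl b'+h(\curl b\times B)\cdot\curl b'.
\end{align*}
If the three arguments belong to $\bV$ and one of them belongs to $\bW$, then
\begin{equation}\label{q-prop}
q(y,z,z')=-q(y,z',z),\qquad |q(y,z,z')|\leq C\int_\Omega|y|\,(|z|+|\nabla z|)\,(|z'|+|\nabla z'|).
\end{equation}
On the torus we can also write
\begin{equation}\label{q-Fourier}
q(y,z,z')=\sum_{k+l+l'=0}\mathfrak q_{l,l'}(\hat y_k,\hat z_l,\hat z'_{l'}),
\end{equation}
where $\mathfrak q_{l,l'}$ is a trilinear form on $\mathbb C^6$ of norm at most $C\la l\ra\la l'\ra$.

The following facts are immediate on the torus. In case {\bf (B)} they belong to the theory of the Hodge Laplacian with absolute boundary conditions, see \cite[Chapter 5, Section 9]{Taylor}. The projection $\PP$ is continuous on every $H^k(\Omega)$, the elements of $\mathcal H$ are smooth on $\overline\Omega$, and
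\begin{equation}\label{Gaffney}
\|z\|_{H^1}^2\leq C\big(\|z\|^2+a(z,z)\big)\quad\text{on }\bV,\qquad\qquad\|z\|\leq C\|\cC z\|\quad\text{on }\bV_0.
\end{equation}
The non-negative self-adjoint operator $A$ on $\bH$ associated with $a$ has compact resolvent, and
\begin{equation}\label{elliptic}
\|z\|_{H^k}\leq C_k\|(1+A)^{k/2}z\|\qquad\text{for }z\in D(A^{k/2}).
\end{equation}
For $z=(v,b)\in D(A)$ we have $Az=(-\nu\Delta v,-\eta\Delta b)$ and, in case {\bf (B)}, $\curl v\times n=\curl b\times n=0$ on $\partial\Omega$. We denote by $\Pi_N$ the spectral projection of $A$ on $[0,N^2]$. Since $\{0\}\times\mathcal H\subset\ker A$, it preserves $\bH_0$.

\subsection{Leray--Hopf solutions}
\begin{defi}
Let $g\in L^2((t_0,t_1)\times\Omega)$. A Leray--Hopf solution on $[t_0,t_1]$ with control $g$ is a weakly continuous function $y:[t_0,t_1]\to\bH$, belonging to $L^2(t_0,t_1;\bV)$, with the two following properties. For all $t\in(t_0,t_1]$ and $z\in C^1([t_0,t];\bW)$,
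\begin{equation}\label{weak}
\la y(t),z(t)\ra-\la y(t_0),z(t_0)\ra+\int_{t_0}^t\big(-\la y,\partial_tz\ra+a(y,z)+q(y,y,z)\big)=\int_{t_0}^t\la g,\cC z\ra.
\end{equation}
For $s=t_0$ and for almost every $s\in(t_0,t_1)$,
\begin{equation}\label{energy}
\frac12\|y(t)\|^2+\int_s^ta(y,y)\leq\frac12\|y(s)\|^2+\int_s^t\la g,\cC y\ra\qquad\text{for all }t\in[s,t_1].
\end{equation}
The times $s$ for which \eqref{energy} holds are called good times.
\end{defi}

Such a solution exists for every initial state in $\bH$, by the usual Galerkin scheme. Indeed, take a basis of $\bW$ which is orthogonal both in $\bW$ and in $\bH$. By \eqref{q-prop}, the approximate solutions satisfy \eqref{energy} with equality and are bounded in $L^\infty(\bH)\cap L^2(\bV)$, and their time derivatives are bounded in $L^2(\bW')$. A subsequence converges weakly in $L^2(\bV)$, weakly in $\bH$ at every time, strongly in $L^2(\bH)$, and strongly in $\bH$ at almost every time. This gives \eqref{weak} and \eqref{energy} in the limit.

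The concatenation of two Leray--Hopf solutions is a Leray--Hopf solution. Taking $z=(0,\beta)$ with $\beta\in\mathcal H$ in \eqref{weak}, we obtain the conservation of the flux:
\begin{equation}\label{flux}
y(t)-y(t_0)\in\bH_0.
\end{equation}

Given $Y=(V,G)\in C^1([t_0,t_1];\bW)$ and a control $g$, we define the \emph{residual} $\cR(t)\in\bV'$ by
$$\la\cR,z\ra:=\la\partial_tY,z\ra+a(Y,z)+q(Y,Y,z)-\la g,\cC z\ra.$$
The next lemma is a relative energy estimate, as in \cite{DS}. For the return method, it is essential that the exponent is linear in $V$.

\begin{lem}\label{Lem-Rel}
Let $y$ be a Leray--Hopf solution with control $g$, and let $r:=y-Y$. For every good time $s$ and every $t\in[s,t_1]$,
$$\|r(t)\|^2+\int_s^t\|r\|_{H^1}^2\leq C\Big(\|r(s)\|^2+\int_s^t\|\cR\|_{\bV'}^2\Big)\exp\Big(C\int_s^t\big(1+\|\nabla V\|_{L^\infty}+\|\nabla G\|_{L^\infty}^2\big)\Big).$$
In particular, a smooth solution is the only Leray--Hopf solution with its initial state and its control.
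\end{lem}

\begin{proof}
We expand $\frac12\|r\|^2=\frac12\|y\|^2-\la y,Y\ra+\frac12\|Y\|^2$, and we use \eqref{energy} for the first term and \eqref{weak} for the second one. This gives
$$\frac12\|r(t)\|^2-\frac12\|r(s)\|^2\leq\int_s^t\big(-a(r,r)-\la\cR,r\ra+q(Y,Y,r)+q(y,y,Y)\big).$$
By \eqref{q-prop}, $q(y,y,Y)=-q(y,Y,r)$, so the last two terms add up to $-q(r,Y,r)$. Write $r=(v,b)$. The fields $V$ and $b$ are divergence-free and tangent to the boundary, and $b\times\curl b=\frac12\nabla|b|^2-b\cdot\nabla b$. Hence $\int_\Omega(V\times b)\cdot\curl b=\int_\Omega(b\cdot\nabla V)\cdot b$, and
$$q(r,Y,r)=\int_\Omega(v\cdot\nabla V)\cdot v-(b\cdot\nabla V)\cdot b+(v\times b)\cdot\curl G+h(\curl G\times b)\cdot\curl b.$$
It follows that $|q(r,Y,r)|\leq C\|\nabla V\|_{L^\infty}\|r\|^2+C\|\nabla G\|_{L^\infty}\|r\|\|r\|_{H^1}$. We conclude with \eqref{Gaffney}, Young's inequality and Gr\"onwall's lemma.
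\end{proof}

\subsection{Smooth solutions on the torus}
The two following lemmas are proved in Appendix \ref{App}. When $\Omega=\T^3$ and $Y$ and $g$ are smooth, we identify $\cR(t)$ with a smooth element of $\bH$.

\begin{lem}\label{Lem-Smooth}
For every $M>0$ there exist $\delta_M>0$ and $C_M>0$ with the following property. Let $Y=(V,G)$, with values in $\bH$, and $g$ be smooth on $[t_0,t_1]\times\T^3$, and let $y_0\in\bH$ be smooth. Assume that
$$\int_{t_0}^{t_1}\big(1+\|V\|_{H^4}+\|G\|_{H^4}^2\big)\leq M\qquad\text{and}\qquad\varrho:=\|y_0-Y(t_0)\|_{H^3}+\|\cR\|_{L^2(t_0,t_1;H^2)}\leq\delta_M.$$
Then \eqref{HMHD} has a smooth solution $y$ on $[t_0,t_1]$ with control $g$ and $y(t_0)=y_0$, and $\|y-Y\|_{H^3}\leq C_M\varrho$ on $[t_0,t_1]$.
\end{lem}

\begin{lem}\label{Lem-Analytic}
Let $\bar y$ be a smooth solution of \eqref{HMHD} on $[0,T]\times\T^3$ with $g=0$. There exists $\sigma_0>0$ such that
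$$\sup_{T/2\leq t\leq T}\ \sum_{k\in\Z^3}\la k\ra e^{\sigma_0|k|}|\hat{\bar y}_k(t)|<\infty.$$
\end{lem}

\section{Strategy}\label{Sec-Strategy}
From now on, $\bar y$ is the target trajectory. It is $(\bar u,\bar B)$ in case {\bf (P)} and $0$ in case {\bf (B)}. We fix a ball $\omega_0\Subset\omega$ and a function $\chi\in C_c^\infty(\omega;[0,1])$ equal to $1$ on $\omega_0$. An interval $[t_0,t_1]$ is called \emph{admissible} if it is contained in $[T/2,T]$ and if its length $\tau:=t_1-t_0$ belongs to $(0,1]$. As $\tau\leq1$, constants and fixed powers of $\tau^{-1}$ can be absorbed in factors $e^{C/\tau}$.

The main results are consequences of the two following theorems, which hold in both geometries.

\begin{theo}\label{Thm-Approx}
Let $y_0,y_1\in\bH$ with $y_1-y_0\in\bH_0$, and let $\delta>0$. For every small enough $\eps>0$, there exists $g\in C_c^\infty((0,\eps)\times\omega)$ such that every Leray--Hopf solution on $[0,\eps]$ with control $g$ and $y(0)=y_0$ satisfies $\|y(\eps)-y_1\|\leq\delta$. In case {\bf (P)}, if $y_0$ and $y_1$ are smooth, $g$ can be chosen so that the solution is smooth and $\|y(\eps)-y_1\|_{H^3}\leq\delta$.
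\end{theo}

\begin{theo}\label{Thm-Local}
There exists $C_\star>0$ with the following property. Let $[t_0,t_1]$ be an admissible interval of length $\tau$, and let $w_0\in\bH_0$ satisfy
$$\|w_0\|\leq e^{-C_\star/\tau}.$$
Then there exist $g\in C^\infty(\R\times\Omega)$, supported in $[t_0,t_1]\times\supp\chi$, and a Leray--Hopf solution $y$ on $[t_0,t_1]$ with control $g$, such that $y(t_0)=\bar y(t_0)+w_0$ and $y(t_1)=\bar y(t_1)$. Moreover, $\|g\|_{C^k}\leq C_k\|w_0\|^{1/2}$ for every $k$.
\end{theo}

The proof of Theorem \ref{Thm-Local} relies on the adjoint of the system linearized at $\bar y$. We introduce the bilinear form
$$\ell_t(z,z'):=a(z,z')+q(\bar y(t),z,z')+q(z,\bar y(t),z').$$
By \eqref{q-prop} and \eqref{Gaffney}, it is continuous on $\bV$ and $\ell_t(z,z)\geq c\|z\|_{H^1}^2-C\|z\|^2$. By Lions' theorem, for every $\phi_1\in\bH_0$ there is a unique $\phi\in L^2(t_0,t_1;\bV_0)\cap H^1(t_0,t_1;\bV_0')$ such that
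\begin{equation}\label{adjoint}
-\la\partial_t\phi,z\ra+\ell_t(z,\phi)=0\quad\text{for all }z\in\bV_0,\qquad\phi(t_1)=\phi_1.
\end{equation}
We call $\phi$ the \emph{adjoint state} with final value $\phi_1$. It satisfies $\|\phi\|_{L^2(H^1)}\leq C\|\phi_1\|$ and
\begin{equation}\label{adj-energy}
\|\phi(s)\|\leq C\|\phi(t)\|\qquad\text{for }t_0\leq s\leq t\leq t_1.
\end{equation}

\begin{prop}\label{Prop-Adj}
There exists $\kappa_0\geq0$ such that, on every admissible interval $[t_0,t_1]$ of length $\tau$, the adjoint states have the following properties.
\begin{enumerate}
\item (Smoothing) $\phi$ is smooth on $[t_0,t_1)\times\overline\Omega$ and, for every $k$,
$$\|\phi\|_{C^k([t_0,t_0+3\tau/4]\times\overline\Omega)}\leq C_ke^{C/\tau}\|\phi_1\|.$$
\item (Low frequency data) If $N\geq1$ and $\phi_1=\Pi_N\phi_1$, then $\phi$ is smooth on $[t_0,t_1]\times\overline\Omega$ and $\|\phi(t)\|_{H^3}\leq CN^3\|\phi_1\|$ for all $t\in[t_0,t_1]$.
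\item (Observability) With $I:=[t_0+\tau/4,t_0+\tau/2]$, we have for every $\delta\in(0,1]$
\begin{equation}\label{obs}
\|\phi(t_0)\|^2\leq e^{C/\tau}\delta^{-\kappa_0}\int_I\int_{\omega_0}|\cC\phi|^2+\delta^2\|\phi_1\|^2.
\end{equation}
\end{enumerate}
\end{prop}

Estimate \eqref{obs} only expresses approximate controllability of the linearized system, with a cost which is polynomial in the precision. We will see that this is enough to replace an error of size $\eps$ in the nonlinear system by an error of size $e^{C/\tau}\eps^{1+\gamma}$, for some $\gamma>0$. The low frequencies of a weak solution follow the linearized dynamics up to a quadratic error, because they are tested against smooth adjoint states. Its high frequencies are small on average, because of the energy inequality. Neither argument requires any further regularity.

\begin{rem}
Theorem \ref{Thm-Local} also holds for the electron MHD equation $\partial_tB+\curl(\eta J+hJ\times B)=\curl E$, with the single control $E$. The proof is the same, with the velocity components deleted from $\bH$, $a$, $q$ and $\cC$. By contrast, the proof of Theorem \ref{Thm-Approx} uses the motion of the fluid.
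\end{rem}

\section{Observability of the adjoint system: The periodic case}\label{Sec-Per}
In this section $\Omega=\T^3$. The deduction of observability from quantitative analyticity follows Escauriaza, Montaner and Zhang \cite{EMZ}. It uses the following estimate of propagation of smallness, due to Vessella \cite{Vessella} (see also \cite{AE}).

\begin{lem}\label{Lem-Vessella}
Let $\mathcal B\subset\R^3$ be a ball, $\mathcal B'$ the concentric ball of double radius, $\mathcal O\subset\mathcal B$ a non-empty open set and $L>0$. There exist $C>0$ and $\theta\in(0,1)$, depending on these data, with the following property. If $F$ is smooth and $|\partial^\alpha F|\leq M L^{|\alpha|}|\alpha|!$ on $\mathcal B'$ for all $\alpha\in\mathbb N^3$, then
$$\|F\|_{L^\infty(\mathcal B)}\leq C\|F\|_{L^2(\mathcal O)}^\theta M^{1-\theta}.$$
\end{lem}

The analyticity of the adjoint states comes from the next lemma.

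\begin{lem}\label{Lem-Garding}
There exists $\sigma\in(0,\sigma_0]$ such that, for every bounded, even and $\sigma$-Lipschitz function $\psi:\R^3\to\R$, every $t\in[T/2,T]$ and every $z\in\bV$,
$$\ell_t\big(e^{\psi(D)}z,e^{-\psi(D)}z\big)\geq c\|z\|_{H^1}^2-C\|z\|^2,$$
with constants independent of $\psi$.
\end{lem}

\begin{proof}
Let $\sigma\leq\sigma_0$ and $m:=e^{\psi(D)}$. First, $a(mz,m^{-1}z)=a(z,z)$. Next, $q(\bar y,z,z)=0$, so that \eqref{q-Fourier} gives
$$q(\bar y,mz,m^{-1}z)=\sum_{k+l+l'=0}\big(e^{\psi(l)-\psi(l')}-1\big)\,\mathfrak q_{l,l'}(\hat{\bar y}_k,\hat z_l,\hat z_{l'}).$$
In this sum $|\psi(l)-\psi(l')|\leq\sigma|l+l'|=\sigma|k|$, because $\psi$ is even. The factor in parentheses is thus bounded by $\sigma|k|e^{\sigma_0|k|}$. The Cauchy--Schwarz inequality and Lemma \ref{Lem-Analytic} yield
$$|q(\bar y,mz,m^{-1}z)|\leq C\sigma\|z\|_{H^1}^2,$$
where $C$ does not depend on $\sigma$. In the same way,
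$$|q(mz,\bar y,m^{-1}z)|\leq C\sum_{k+l+l'=0}e^{\sigma_0|l|}\la l\ra|\hat{\bar y}_l|\,|\hat z_k|\,\la l'\ra|\hat z_{l'}|\leq C\|z\|\|z\|_{H^1}.$$
By \eqref{Gaffney}, it suffices to choose $\sigma$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop-Adj} in case {\bf (P)}]
\step{Step 1: Weighted energy estimate.} Let $s\in[t_0,t_1)$. Let $\psi(t,k)$ be affine in $t\in[s,t_1]$, be as in Lemma \ref{Lem-Garding} for each $t$, and satisfy $|\partial_t\psi|\leq\mu|k|$. Set $m:=e^{\psi(t,D)}$ and $\Phi:=m\phi$. The multiplier $m$ is bounded and preserves $\bV_0$, so we may take $z=m^2\phi$ in \eqref{adjoint}. We obtain
\begin{align*}
\frac12\frac{d}{dt}\|\Phi\|^2&=\la\partial_t\psi(t,D)\Phi,\Phi\ra+\ell_t(m\Phi,m^{-1}\Phi)\\
&\geq-\mu\|\Phi\|_{H^1}\|\Phi\|+c\|\Phi\|_{H^1}^2-C\|\Phi\|^2\geq-C(1+\mu^2)\|\Phi\|^2.
\end{align*}
Therefore
\begin{equation}\label{weighted}
\|e^{\psi(s,D)}\phi(s)\|\leq e^{C(1+\mu^2)(t_1-s)}\|e^{\psi(t_1,D)}\phi_1\|.
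\end{equation}

\step{Step 2: Items 1 and 2.} We take $\psi(t,k)=\sigma\frac{t_1-t}{t_1-s}\min(|k|,R)$ and $\mu=\sigma/(t_1-s)$, and we let $R\to\infty$. This gives
\begin{equation}\label{Gevrey}
\|e^{\sigma|D|}\phi(s)\|\leq e^{C/(t_1-s)}\|\phi_1\|.
\end{equation}
Note that $\sigma$ does not depend on $t_1-s$. In particular $\|\phi(s)\|_{H^k}\leq C_ke^{C/\tau}\|\phi_1\|$ for $s\leq t_0+3\tau/4$. Equation \eqref{adjoint} expresses $\partial_t\phi$ as a second order differential operator with smooth coefficients applied to $\phi$, followed by the orthogonal projection on $\bH_0$, which is a Fourier multiplier. Time derivatives are thus controlled by space derivatives, and Item 1 follows.

For $j\geq1$, we now take $\psi(k)=j\log\big(1+\frac\sigma j\min(|k|,R)\big)$ and $\mu=0$ in \eqref{weighted}. Letting $R\to\infty$, we get $\|\phi(s)\|_{H^j}\leq C_j\|\phi_1\|_{H^j}$. Together with \eqref{elliptic} and the previous remark on time derivatives, this proves Item 2.

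\step{Step 3: Item 3.} Let $t\in I$. From \eqref{Gevrey} and the inequality $|k|^j\leq j!\,(2/\sigma)^je^{\sigma|k|/2}$, we deduce that
$$\|\partial^\alpha\cC\phi(t)\|_{L^\infty}\leq e^{C/\tau}\|\phi_1\|\,(2/\sigma)^{|\alpha|}|\alpha|!\qquad\text{for all }\alpha\in\mathbb N^3.$$
We apply Lemma \ref{Lem-Vessella} to the components of $\cC\phi(t)$, seen as periodic functions on $\R^3$, with a ball $\mathcal B$ which contains a period cell and a copy $\mathcal O$ of $\omega_0$. Using \eqref{adj-energy} and \eqref{Gaffney}, we find
$$\|\phi(t_0)\|^2\leq C\|\cC\phi(t)\|^2\leq e^{C/\tau}\|\cC\phi(t)\|_{L^2(\omega_0)}^{2\theta}\|\phi_1\|^{2(1-\theta)}.$$
With $\kappa_0:=2(1-\theta)/\theta$, the right-hand side equals
$$\Big(e^{C/(\theta\tau)}\delta^{-\kappa_0}\|\cC\phi(t)\|^2_{L^2(\omega_0)}\Big)^\theta\Big(\delta^2\|\phi_1\|^2\Big)^{1-\theta},$$
which is at most the sum of the two quantities in parentheses. Averaging over $t\in I$ gives \eqref{obs}.
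\end{proof}

\section{Observability of the adjoint system: The bounded case}\label{Sec-Bd}
In case {\bf (B)} we have $\bar y=0$, so that $\phi(t)=(v,b)(t)=e^{-(t_1-t)A}\phi_1$. The magnetic component is only observed through $\curl b$. We therefore work with $(v,\curl b)$, which solves a closed parabolic system. Passing to a closed subsystem of the adjoint equations by applying a first order operator is a device used for compressible fluids in \cite{EGG,TS}. Here the boundary conditions must also be decoupled, in order to use the following scalar Carleman estimate.

\begin{lem}\label{Lem-Carleman}
Let $\mu\in\{\nu,\eta\}$. There exist a positive function $\Theta\in C^2(\overline\Omega)$ and constants $C,s_0>0$ with the following property. Let $0<\tau\leq1$, $s\geq s_0\tau$ and $\xi(t):=s/(t(\tau-t))$. If $Z\in C^\infty([0,\tau]\times\overline\Omega)$ satisfies either $Z=0$ on $(0,\tau)\times\partial\Omega$ or $\partial_nZ=0$ on $(0,\tau)\times\partial\Omega$, then
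$$\int_0^\tau\!\!\int_\Omega e^{-2\xi\Theta}\big(\xi^3|Z|^2+\xi|\nabla Z|^2\big)\leq C\int_0^\tau\!\!\int_\Omega e^{-2\xi\Theta}|\partial_tZ+\mu\Delta Z|^2+C\int_0^\tau\!\!\int_{\omega_0}e^{-2\xi\Theta}\xi^3|Z|^2.$$
\end{lem}

This estimate is due to Fursikov and Imanuvilov \cite{FI96}. For the dependence on $\tau$, see \cite[Lemma 1.3]{FCG} in the Dirichlet case and \cite[Theorem 1]{FGGP} in the Neumann case. Up to a normalization of $s$, one can take in both cases $\Theta=e^{2\lambda\|\eta^0\|_{L^\infty}}-e^{\lambda\eta^0}$, with the same auxiliary function $\eta^0$ and a fixed large $\lambda$.

\begin{lem}\label{Lem-Vector}
Let $\mu\in\{\nu,\eta\}$ and $0<\tau\leq1$. Let $X$ be a smooth divergence-free field on $[0,\tau]\times\overline\Omega$ such that $\partial_tX+\mu\Delta X=0$. Assume that one of the two following conditions holds on $(0,\tau)\times\partial\Omega$:
$$\text{(a)}\quad X\cdot n=0\ \text{ and }\ \curl X\times n=0,\qquad\qquad\text{(b)}\quad X\times n=0.$$
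Then
$$\int_{\tau/4}^{3\tau/4}\|X\|^2\leq e^{C/\tau}\int_0^\tau\int_{\omega_0}|X|^2.$$
\end{lem}

\begin{proof}
Let $d\in C^\infty(\overline\Omega)$ be equal to $-\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$, and extend the normal by $n:=\nabla d$. Near $\partial\Omega$ we have $|n|=1$ and $\partial_nn=(\nabla^2d)n=0$. We define two smooth matrix fields by
$$P:=\mathrm{Id}-n\otimes n,\quad S:=\nabla^2d\quad\text{in case (a)},\qquad P:=n\otimes n,\quad S:=(\Delta d)\,\mathrm{Id}\quad\text{in case (b)}.$$
In both cases $Z_1:=X-PX$ vanishes on $\partial\Omega$. We claim that
\begin{equation}\label{Robin}
\partial_n(PX)+SPX=0\qquad\text{on }\partial\Omega.
\end{equation}
In case (a), we apply $P$ to the identity $\curl X\times n=\partial_nX-\nabla(X\cdot n)+(\nabla^2d)X$. The tangential gradient of $X\cdot n$ vanishes on $\partial\Omega$, and $P$ commutes there with $\nabla^2d$, which gives \eqref{Robin}. In case (b), $Z_1$ vanishes on $\partial\Omega$ and is orthogonal to $n$ near $\partial\Omega$, so that $\dv Z_1=n\cdot\partial_nZ_1=0$ on $\partial\Omega$. Hence $0=\dv(PX)=\partial_n(X\cdot n)+(\Delta d)X\cdot n$ on $\partial\Omega$, which is again \eqref{Robin}.

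By \eqref{Robin}, $Z_2:=e^{dS}PX$ satisfies $\partial_nZ_2=0$ on $\partial\Omega$. Moreover $X=Z_1+e^{-dS}Z_2$. The vector $Z:=(Z_1,Z_2)$ therefore satisfies
$$|\partial_tZ+\mu\Delta Z|\leq C(|X|+|\nabla X|)\leq C(|Z|+|\nabla Z|).$$
We add the estimates of Lemma \ref{Lem-Carleman} for its six components, with $s=s_1\tau$. Since $\xi\geq4s_1$, the first term on the right-hand side is absorbed if $s_1\geq s_0$ is a large enough constant. Finally, $\xi^3e^{-2\xi\Theta}$ is bounded by a constant everywhere, and it is at least $e^{-C/\tau}$ for $\tau/4\leq t\leq3\tau/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop-Adj} in case {\bf (B)}]
Items 1 and 2 follow from \eqref{elliptic}, the spectral theorem and the inequality $\tau^{-k}\leq k!\,e^{1/\tau}$. The field $v$ satisfies the assumptions of Lemma \ref{Lem-Vector} with $\mu=\nu$ and condition (a). The field $\curl b$ satisfies them with $\mu=\eta$ and condition (b). We apply the lemma on the interval $I$. Since $\|\phi(t_0)\|\leq\|\phi(t)\|\leq C\|\cC\phi(t)\|$ for $t\in I$, we get
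$$\|\phi(t_0)\|^2\leq e^{C/\tau}\int_I\int_{\omega_0}|\cC\phi|^2.$$
This implies \eqref{obs} with $\kappa_0=0$.
\end{proof}

\section{Proof of Theorem \ref{Thm-Local}}\label{Sec-Local}
We set $\kappa:=\kappa_0+1$ and $\gamma:=1/(10\kappa)\leq1/10$. The first lemma is the dual form of \eqref{obs}. It is obtained by the penalized Hilbert uniqueness method.

\begin{lem}\label{Lem-HUM}
Let $[t_0,t_1]$ be an admissible interval of length $\tau$, let $w_0\in\bH_0$ and let $\delta\in(0,1]$. There exists a smooth control $g$, with compact support in $(t_0,t_1)\times\supp\chi$, such that
$$\|g\|_{C^k}\leq C_ke^{C/\tau}\delta^{-\kappa}\|w_0\|\qquad\text{for every }k,$$
and such that every adjoint state $\phi$ on $[t_0,t_1]$ satisfies
\begin{equation}\label{dual}
\Big|\la w_0,\phi(t_0)\ra+\int_{t_0}^{t_1}\la g,\cC\phi\ra\Big|\leq\delta\|w_0\|\|\phi(t_1)\|.
\end{equation}
\end{lem}

\begin{proof}
Fix $\vartheta\in C_c^\infty((0,3/4);[0,1])$ equal to $1$ on $[1/4,1/2]$, and set $\Gamma(t,x):=\vartheta((t-t_0)/\tau)\chi(x)$. Let $\Lambda:=e^{C/\tau}\delta^{-\kappa_0}$ be the constant in \eqref{obs}. The formula
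$$[\phi_1,\phi_1']:=\Lambda\int_{t_0}^{t_1}\la\Gamma\cC\phi,\cC\phi'\ra+\delta^2\la\phi_1,\phi_1'\ra,$$
where $\phi$ and $\phi'$ are the adjoint states with final values $\phi_1$ and $\phi_1'$, defines an equivalent scalar product on $\bH_0$. By \eqref{obs}, the linear form $\phi_1\mapsto-\la w_0,\phi(t_0)\ra$ has norm at most $\|w_0\|$ for this scalar product. It is thus represented by some $\phi_1^\sharp\in\bH_0$ with $\delta\|\phi_1^\sharp\|\leq\|w_0\|$. Let $\phi^\sharp$ be the corresponding adjoint state and $g:=\Lambda\Gamma\cC\phi^\sharp$. Then
$$\la w_0,\phi(t_0)\ra+\int_{t_0}^{t_1}\la g,\cC\phi\ra=-\delta^2\la\phi_1^\sharp,\phi_1\ra,$$
which gives \eqref{dual}. The bounds on $g$ follow from Item 1 of Proposition \ref{Prop-Adj} and from $\tau^{-k}\leq k!\,e^{1/\tau}$.
\end{proof}

The next lemma is the core of the proof.

\begin{lem}\label{Lem-Step}
There exists $C_\sharp>0$ with the following property. Let $[t_0,t_1]$ be an admissible interval of length $\tau$, let $0<\eps\leq1$, and let $w_0\in\bH_0$ satisfy $\|w_0\|\leq\eps$. There exists a smooth control $g$, with compact support in $(t_0,t_1)\times\supp\chi$, such that
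\begin{equation}\label{step-g}
\|g\|_{C^k}\leq C_ke^{C_\sharp/\tau}\eps^{9/10}\qquad\text{for every }k.
\end{equation}
Moreover, for every Leray--Hopf solution $y$ with control $g$ and $y(t_0)=\bar y(t_0)+w_0$, the difference $w:=y-\bar y$ satisfies
\begin{align}
\sup_{[t_0,t_1]}\|w\|+\|w\|_{L^2(t_0,t_1;H^1)}&\leq e^{C_\sharp/\tau}\eps^{9/10},\label{step-w}\\
\|w(t_1)\|&\leq e^{C_\sharp/\tau}\eps^{1+\gamma}.\label{step-end}
\end{align}
\end{lem}

\begin{proof}
\step{Step 1: Choice of the control.} Let $t':=t_0+\tau/2$. We apply Lemma \ref{Lem-HUM} on $[t_0,t']$ with $\delta=\eps^\gamma$, and we extend $g$ by $0$ to $[t',t_1]$. Since $\delta^{-\kappa}=\eps^{-1/10}$, we get \eqref{step-g}. The residual of $Y=\bar y$ for this control is $z\mapsto-\la g,\cC z\ra$. Lemma \ref{Lem-Rel} thus gives \eqref{step-w}.

\step{Step 2: Low frequencies.} Let $N:=\eps^{-1/5}$ and $t\in[t',t_1]$. By \eqref{flux}, $w$ takes its values in $\bH_0$. Let $\phi$ be the adjoint state on $[t_0,t]$ with final value $\Pi_Nw(t)$. By Item 2 of Proposition \ref{Prop-Adj}, it is a test function in \eqref{weak}. We subtract the identities \eqref{weak} for $y$ and for $\bar y$. In the time integral, the terms which are linear in $w$ add up to $-\la w,\partial_t\phi\ra+\ell(w,\phi)$. This vanishes by \eqref{adjoint}, because $w\in\bV_0$ at almost every time. We are left with
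$$\|\Pi_Nw(t)\|^2=\la w_0,\phi(t_0)\ra+\int_{t_0}^{t'}\la g,\cC\phi\ra-\int_{t_0}^tq(w,w,\phi).$$
By \eqref{dual} and \eqref{adj-energy}, the sum of the first two terms is at most $C\eps^{1+\gamma}\|\Pi_Nw(t)\|$. By \eqref{q-prop} and Item 2 of Proposition \ref{Prop-Adj},
$$|q(w,w,\phi)|\leq C\|w\|\|w\|_{H^1}\|\phi\|_{H^3}\leq CN^3\|w\|_{H^1}^2\|\Pi_Nw(t)\|.$$
Using \eqref{step-w} and $N^3\eps^{9/5}=\eps^{6/5}$, we obtain
\begin{equation}\label{low}
\|\Pi_Nw(t)\|\leq C\eps^{1+\gamma}+e^{C/\tau}\eps^{6/5}\leq e^{C/\tau}\eps^{1+\gamma}\qquad\text{for }t\in[t',t_1].
\end{equation}

\step{Step 3: High frequencies and conclusion.} We have $\|w-\Pi_Nw\|^2\leq N^{-2}a(w,w)$. Hence, by \eqref{step-w},
$$\int_{t'}^{t_1}\|w-\Pi_Nw\|^2\leq e^{C/\tau}\eps^{2/5}\eps^{9/5}\leq e^{C/\tau}\eps^{2+2\gamma}.$$
With \eqref{low}, this gives $\int_{t'}^{t_1}\|w\|^2\leq e^{C/\tau}\eps^{2+2\gamma}$. Since almost every time is good, there is a good time $s\in(t',t_1)$ with $\|w(s)\|\leq e^{C/\tau}\eps^{1+\gamma}$. The control vanishes on $[s,t_1]$, and Lemma \ref{Lem-Rel} on this interval gives \eqref{step-end}.
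\end{proof}

We now iterate on intervals whose lengths decrease geometrically. Such schemes originate in \cite{LR}. They have been used for nonlinear problems in spaces where the equation is well posed, see for instance \cite{ACU,HS}.

\begin{proof}[Proof of Theorem \ref{Thm-Local}]
We may assume that $w_0\neq0$. We set
$$\lambda:=1+\frac\gamma2,\qquad C_\star:=\frac{2C_\sharp}{\gamma(1-\lambda^{-1})},\qquad\tau_j:=(1-\lambda^{-1})\lambda^{-j}\tau,\qquad\eps_j:=\|w_0\|^{\lambda^j}\qquad(j\geq0).$$
The times $s_0:=t_0$ and $s_{j+1}:=s_j+\tau_j$ increase to $t_1$. The assumption $\|w_0\|\leq e^{-C_\star/\tau}$ implies that
\begin{equation}\label{absorb}
e^{C_\sharp/\tau_j}\leq\eps_j^{-\gamma/2}\qquad\text{for all }j\geq0.
\end{equation}
Suppose that $y$ has been constructed up to time $s_j$, and that $w:=y-\bar y$ satisfies $w(s_j)\in\bH_0$ and $\|w(s_j)\|\leq\eps_j$. This holds for $j=0$. Let $g_j$ be the control given by Lemma \ref{Lem-Step} on $[s_j,s_{j+1}]$ with $\eps=\eps_j$. We extend $y$ by any Leray--Hopf solution on this interval with control $g_j$ and initial state $y(s_j)$. Then $w(s_{j+1})\in\bH_0$ by \eqref{flux}, and $\|w(s_{j+1})\|\leq\eps_j^{1+\gamma/2}=\eps_{j+1}$ by \eqref{step-end} and \eqref{absorb}. The construction thus continues for all $j$. Since $9/10-\gamma/2\geq1/2$, we also have
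$$\|g_j\|_{C^k}\leq C_k\eps_j^{1/2}\qquad\text{and}\qquad\sup_{[s_j,s_{j+1}]}\|w\|+\|w\|_{L^2(s_j,s_{j+1};H^1)}\leq\eps_j^{1/2}.$$
The series $g:=\sum_jg_j$ converges in every $C^k$, and its terms have disjoint supports. So $g$ has the required properties. The function $y$ belongs to $L^2(t_0,t_1;\bV)$, and $y(t)\to\bar y(t_1)$ strongly in $\bH$ as $t\to t_1$. We set $y(t_1):=\bar y(t_1)$. Then \eqref{weak} and \eqref{energy}, which hold for $t<t_1$, extend to $t=t_1$ by continuity.
\end{proof}

\section{Proof of Theorem \ref{Thm-Approx}}\label{Sec-Global}
We use the return method of Coron \cite{Coron96}, see also \cite{CF,Glass}. A fast flow, irrotational outside $\omega$, carries the fluid particles to the control region and back. As in \cite{CMS}, weak solutions are compared with this flow through an energy estimate. To keep the magnetic control divergence-free, we cut off its vector potential, as is done in \cite{DRX} for a spatially constant flow.

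Let $\mathcal V:=\{\PP F:\ F\in C_c^\infty(\omega;\R^3)\}$. The elements of $\mathcal V$ are smooth on $\overline\Omega$, divergence-free and tangent to the boundary. Their flows are volume preserving diffeomorphisms of $\overline\Omega$ which preserve $\Omega$. Recall that $\curl\PP F=\curl F$.

\begin{lem}\label{Lem-Flush}
Let $K$ be a compact subset of $\Omega$. There exist $F_0\in C_c^\infty((0,1)\times\omega)$, open sets $O_1,\dots,O_m\subset\Omega$ which cover $K$, and non-empty open intervals $I_1,\dots,I_m\subset(0,1)$, such that the flow $(\Psi_s)_{0\leq s\leq1}$ of $U:=\PP F_0$ satisfies
$$\Psi_0=\Psi_1=\mathrm{Id}\qquad\text{and}\qquad\Psi_s(O_i)\subset\omega\quad\text{for }s\in I_i.$$
\end{lem}

\begin{proof}
\step{Step 1: The values of $\mathcal V$ at any $x_0\in\Omega$ fill $\R^3$.} Let $e\in\R^3$ be orthogonal to all these values. The formula $\Sigma(F):=e\cdot(\PP F)(x_0)$, for $F\in C_c^\infty(\Omega;\R^3)$, defines a distribution $\Sigma$ on $\Omega$ which vanishes on $\omega$. For such $F$ we have $\PP\Delta F=-\curl\curl F$, so that
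$$\Delta\Sigma=-\curl\curl(e\,\delta_{x_0}).$$
Thus $\Sigma$ is harmonic in the connected set $\Omega\setminus\{x_0\}$, and by analyticity it vanishes there. In local coordinates centered at $x_0$, it is a distribution supported at the origin. Its Fourier transform is then a polynomial, and $|\xi|^2\hat\Sigma(\xi)=|\xi|^2e-(e\cdot\xi)\xi$. Hence $|\xi|^2$ divides the polynomial $(e\cdot\xi)\xi_1$, which forces $e=0$.

\step{Step 2: Construction of the flow.} Let $\mathcal G$ be the group generated by the time-one maps $\exp(X)$ of the fields $X\in\mathcal V$. Given $x\in\Omega$, choose $X_1,X_2,X_3\in\mathcal V$ whose values at $x$ are independent. The map $(c_1,c_2,c_3)\mapsto\exp(c_1X_1)\exp(c_2X_2)\exp(c_3X_3)(x)$ is a local diffeomorphism near $0$. So the orbits of $\mathcal G$ in $\Omega$ are open, and there is only one since $\Omega$ is connected. By compactness, $K$ is covered by finitely many open sets $O_i$ for which there is $\Upsilon_i\in\mathcal G$ with $\Upsilon_i(O_i)\subset\omega$.

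Any element of $\mathcal G$ can be realized, on any prescribed time interval, as the flow of a finite sum $\sum_jc_j(s)X_j$. It suffices to take suitable $X_j\in\mathcal V$ and bump functions $c_j$ of integral one with successive disjoint supports. We split $(0,1)$ into $3m$ intervals. For $i=1,\dots,m$ in turn, we realize $\Upsilon_i$ on one interval, we take $F_0=0$ on the next one, which we call $I_i$, and we realize $\Upsilon_i^{-1}$ on the third one.
\end{proof}

\begin{lem}\label{Lem-Transport}
Let $K$ and $U$ be as in Lemma \ref{Lem-Flush}. Let $\alpha_0$ and $\zeta$ be smooth fields on $\overline\Omega$, with $\supp\zeta\subset K$. There exist a smooth field $\alpha$ on $[0,1]\times\overline\Omega$ and $F\in C_c^\infty((0,1)\times\omega)$ such that
\begin{equation}\label{transport}
\partial_s\alpha+\curl\alpha\times U+\nabla(U\cdot\alpha)=F,\qquad\alpha(0)=\alpha_0,\qquad\alpha(1)=\alpha_0+\zeta.
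\end{equation}
If $\alpha_0=0$, then $\alpha(s)$ has compact support in $\Omega$ for every $s$.
\end{lem}

\begin{proof}
Let $\Psi_s^*\alpha:={}^t(D\Psi_s)\,(\alpha\circ\Psi_s)$ be the pull-back of $\alpha$, seen as a $1$-form. By Cartan's formula, the equation in \eqref{transport} is equivalent to $\partial_s(\Psi_s^*\alpha)=\Psi_s^*F$. Choose $\pi_i\in C_c^\infty(O_i)$ with $\sum_i\pi_i=1$ on $K$, and $\vartheta_i\in C^\infty([0,1])$ with $\vartheta_i(0)=0$, $\vartheta_i(1)=1$ and $\supp\vartheta_i'\subset I_i$. We define $\alpha$ and $F$ by
$$\Psi_s^*\alpha(s)=\alpha_0+\sum_i\vartheta_i(s)\pi_i\zeta,\qquad\Psi_s^*F(s)=\sum_i\vartheta_i'(s)\pi_i\zeta.$$
Since $\Psi_s(O_i)\subset\omega$ for $s\in I_i$, the support of $F$ is a compact subset of $(0,1)\times\omega$. The values of $\alpha$ at $s=0$ and $s=1$ follow from $\Psi_0=\Psi_1=\mathrm{Id}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-Approx}]
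\step{Step 1: The profiles.} The pairs $\zeta=(\PP\zeta_1,\curl\zeta_2)$ with $\zeta_1,\zeta_2\in C_c^\infty(\Omega;\R^3)$ form a dense subspace of $\bH_0$. Indeed, an element $(v,b)$ of $\bH$ is orthogonal to all of them if and only if $v=0$ and $b\in\mathcal H$. We choose such a pair with $\|y_1-y_0-\zeta\|\leq\delta/3$. We then apply Lemma \ref{Lem-Flush} to $K=\supp\zeta_1\cup\supp\zeta_2$. This fixes $F_0$, $U$ and $\Psi_s$.

Let $\tilde y_0=(\tilde u_0,\tilde B_0)$ be a smooth element of $\bH$, to be chosen in Step 3. Let $(\alpha_1,F_1)$ be given by Lemma \ref{Lem-Transport} for the data $(\tilde u_0,\zeta_1)$, and $(\alpha_2,F_2)$ for the data $(0,\zeta_2)$. We define $z=(v,b)$ by
$$v:=\PP\alpha_1,\qquad b:=\big(D\Psi_s\,\tilde B_0\big)\circ\Psi_s^{-1}+\curl\alpha_2.$$
The first term in $b$ is the field $\tilde B_0$ transported by the flow. It is divergence-free, tangent to the boundary, and annihilated by $\partial_s-\curl(U\times\cdot)$. Thus $z$ is smooth, it takes its values in $\bH$, and $z(0)=\tilde y_0$, $z(1)=\tilde y_0+\zeta$. We apply $\PP$ to the equation of $\alpha_1$ and $\curl$ to the equation of $\alpha_2$. Since
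$$U\cdot\nabla v+v\cdot\nabla U=\curl v\times U+\curl F_0\times v+\nabla(U\cdot v),$$
we obtain
\begin{equation}\label{profiles}
\partial_sv+\PP(U\cdot\nabla v+v\cdot\nabla U)=\PP(F_1+\curl F_0\times v),\qquad\partial_sb-\curl(U\times b)=\curl F_2.
\end{equation}

\step{Step 2: The control and the residual.} For $t\in[0,\eps]$, with all profiles evaluated at $s=t/\eps$, we set
\begin{align*}
Y&=(V,G):=(\eps^{-1}U+v,\ b),\qquad\qquad E:=\eps^{-1}F_2,\\
f&:=\eps^{-2}\big(\partial_sF_0+\curl F_0\times U\big)+\eps^{-1}\big(F_1+\curl F_0\times v+\nu\curl\curl F_0\big).
\end{align*}
The control $g=(f,E)$ belongs to $C_c^\infty((0,\eps)\times\omega)$, and $Y(0)=\tilde y_0$, $Y(\eps)=\tilde y_0+\zeta$. Let $z'=(v',b')\in\bV$, and let us expand $\la\cR,z'\ra$ in powers of $\eps$. The coefficient of $\eps^{-2}$ is
$$\la\partial_sU+U\cdot\nabla U-\partial_sF_0-\curl F_0\times U,v'\ra.$$
It vanishes because $U=\PP F_0$ and $U\cdot\nabla U=\curl F_0\times U+\frac12\nabla|U|^2$. The coefficient of $\eps^{-1}$ is
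\begin{multline*}
\la\partial_sv+U\cdot\nabla v+v\cdot\nabla U-F_1-\curl F_0\times v,v'\ra+\Big(\la\partial_sb,b'\ra-\la U\times b+F_2,\curl b'\ra\Big)\\
+\nu\Big(\la\curl F_0,\curl v'\ra-\la\curl\curl F_0,v'\ra\Big).
\end{multline*}
These three terms vanish, by \eqref{profiles} and integration by parts. There is no boundary term, since $F_0$ and $F_2$ have compact support and $U\times b$ is normal to $\partial\Omega$. We are left with
$$\la\cR,z'\ra=a(z,z')+q(z,z,z').$$
In particular, the Hall term only enters at order $\eps^0$. The residual is bounded in $\bV'$, and in $H^2$ in case {\bf (P)}, uniformly in $t$ and $\eps$.

\step{Step 3: Conclusion.} The constants in the symbols $O$ below may depend on all the profiles. We have
$$\int_0^\eps\|\cR\|_{\bV'}^2\,dt=O(\eps),\qquad\int_0^\eps\big(1+\|\nabla V\|_{L^\infty}+\|\nabla G\|_{L^\infty}^2\big)\,dt\leq\int_0^1\|\nabla U\|_{L^\infty}\,ds+O(\eps).$$
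By Lemma \ref{Lem-Rel}, for $\eps$ small, every Leray--Hopf solution with control $g$ and initial state $y_0$ satisfies
$$\|y(\eps)-\tilde y_0-\zeta\|\leq C_U\|y_0-\tilde y_0\|+O(\eps^{1/2}),$$
where $C_U$ depends on $U$ but not on $\tilde y_0$. We choose $\tilde y_0=\Pi_Ny_0$, with $N$ so large that $(1+C_U)\|y_0-\tilde y_0\|\leq\delta/3$. Then $\|y(\eps)-y_1\|\leq\delta$ for every small enough $\eps$.

Finally, let $\Omega=\T^3$ and let $y_0=(u_0,B_0)$ and $y_1=(u_1,B_1)$ be smooth. We take $\tilde y_0=y_0$, $\zeta_1=u_1-u_0$ and $\zeta_2=\curl(-\Delta)^{-1}(B_1-B_0)$, so that $Y(0)=y_0$ and $Y(\eps)=y_1$. For $\eps$ small, Lemma \ref{Lem-Smooth} applies with $M=1+\int_0^1\|U\|_{H^4}\,ds$ and $\varrho=O(\eps^{1/2})$. The solution is smooth and $\|y(\eps)-y_1\|_{H^3}=O(\eps^{1/2})$.
\end{proof}

\section{Proof of Theorems \ref{Thm-Torus} and \ref{Thm-Walls}}\label{Sec-Main}
\begin{proof}
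In both theorems, the assumption on $B_0$ means that $y_0=(u_0,B_0)$ satisfies $y_0-\bar y(0)\in\bH_0$. We set $t_0:=T/2$, $\tau:=\min(1,T/4)$ and $t_1:=t_0+\tau$. Let $\delta\in(0,1)$.

\step{Step 1: Construction of the controlled solution.} We apply Theorem \ref{Thm-Approx} with $y_1=\bar y(0)$, and with $\eps<T/2$ so small that $\|\bar y(\eps)-\bar y(0)\|_{H^3}\leq\delta$. We obtain a Leray--Hopf solution on $[0,\eps]$ with $\|y(\eps)-\bar y(\eps)\|\leq2\delta$. We continue it on $[\eps,t_0]$ by any Leray--Hopf solution with zero control. By \eqref{flux} and Lemma \ref{Lem-Rel}, $w_0:=y(t_0)-\bar y(t_0)$ belongs to $\bH_0$ and $\|w_0\|\leq C\delta$, where $C$ does not depend on $\delta$ and $\eps$. For $\delta$ small, Theorem \ref{Thm-Local} continues the solution on $[t_0,t_1]$ so that $y(t_1)=\bar y(t_1)$. On $[t_1,T]$ we take $y=\bar y$ and $g=0$. The resulting control belongs to $C_c^\infty((0,T)\times\omega)$. This proves Theorem \ref{Thm-Walls} and the first part of Theorem \ref{Thm-Torus}.

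\step{Step 2: Smooth initial states.} Let $\Omega=\T^3$ and let $y_0$ be smooth. In Step 1, we use the last assertion of Theorem \ref{Thm-Approx}. Then $y$ is smooth on $[0,\eps]$ and $\|y(\eps)-\bar y(\eps)\|_{H^3}\leq2\delta$. On $[\eps,T]$, the control built in Step 1 satisfies $\|g\|_{C^3}\leq C\delta^{1/2}$. We apply Lemma \ref{Lem-Smooth} on $[\eps,T]$ with this control and $Y=\bar y$. Here $M$ is independent of $\delta$ and $\eps$, and $\varrho\leq C\delta^{1/2}$. For $\delta$ small, we obtain a solution on $[0,T]$ with control $g$ and initial state $y_0$ which is continuous with values in every $H^k$. By the equation, it is smooth on $[0,T]\times\T^3$. By Lemma \ref{Lem-Rel}, it coincides with every Leray--Hopf solution with the same data, and in particular with the one built in Step 1.
\end{proof}

\appendix
\section{Proof of the estimates on smooth solutions}\label{App}
Here $\Omega=\T^3$. Lemmas \ref{Lem-Smooth} and \ref{Lem-Analytic} both rest on the following commutator estimate.

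\begin{lem}\label{Lem-Comm}
Let $j\geq3$ be an integer, $\sigma\geq0$ and $R>0$. Set $m(k):=e^{\sigma\min(|k|,R)}$ and $\mathsf M(k):=\la k\ra^jm(k)$. For smooth $y,z\in\bH$, let $\tilde y:=m(D)y$ and $\tilde z:=m(D)z$. Then
$$|q(y,z,\mathsf M(D)^2z)|\leq C_j\|\tilde z\|_{H^{j+1}}\Big(\sigma\|\tilde y\|_{H^3}\|\tilde z\|_{H^{j+1}}+\|\tilde y\|_{H^3}\|\tilde z\|_{H^j}+\|\tilde y\|_{H^j}\|\tilde z\|_{H^3}\Big),$$
where $C_j$ does not depend on $\sigma$ and $R$.
\end{lem}

\begin{proof}
We have $m(k+l)\leq m(k)m(l)$ and $|m(k+l)-m(l)|\leq(m(k)-1)m(l)\leq\sigma|k|m(k)m(l)$. Moreover, $|\la k+l\ra^j-\la l\ra^j|\leq C_j(|k|\la l\ra^{j-1}+\la k\ra^j)$. Therefore
$$\la l\ra\,|\mathsf M(k+l)-\mathsf M(l)|\leq C_j\,m(k)m(l)\big(\sigma|k|\la l\ra^{j+1}+|k|\la l\ra^j+\la k\ra^j\la l\ra\big).$$
Since $q(y,\mathsf M(D)z,\mathsf M(D)z)=0$, formula \eqref{q-Fourier} gives
$$|q(y,z,\mathsf M(D)^2z)|\leq C\sum_{k+l+l'=0}\la l\ra|\mathsf M(k+l)-\mathsf M(l)|\,|\hat y_k|\,|\hat z_l|\ \la l'\ra\mathsf M(l')|\hat z_{l'}|.$$
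We conclude by Young's convolution inequality and the bound $\sum_k\la k\ra|\hat z_k|\leq C\|z\|_{H^3}$. We use the $\ell^1$ norm on the factor $y$ in the first two terms, and on the factor $z$ in the third one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem-Smooth}]
By Lemma \ref{Lem-Comm} with $\sigma=0$, the Fourier--Galerkin approximations of \eqref{HMHD} satisfy
$$\frac d{dt}\|y\|_{H^j}^2\leq C_j\big(1+\|y\|_{H^3}^2\big)\|y\|_{H^j}^2+C_j\|g\|_{H^j}^2\qquad\text{for all }j\geq3.$$
A smooth solution thus exists for a time which depends only on $g$ and $\|y_0\|_{H^3}$, and it can be continued as long as its $H^3$ norm is bounded. The difference $r=(v,b):=y-Y$ satisfies
$$\la\partial_tr,z\ra+a(r,z)+q(Y,r,z)+q(r,Y,z)+q(r,r,z)=-\la\cR,z\ra.$$
We take $z=\la D\ra^6r$ and split $Y=(V,0)+(0,G)$. The terms which contain $V$ are
$$\la V\cdot\nabla v+v\cdot\nabla V,\la D\ra^6v\ra+\la V\cdot\nabla b-b\cdot\nabla V,\la D\ra^6b\ra.$$
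Since $\dv V=0$, the usual commutator estimate for transport terms bounds them by $C\|V\|_{H^4}\|r\|_{H^3}^2$. By Lemma \ref{Lem-Comm} and the algebra property of $H^3$,
$$|q((0,G)+r,r,z)|+|q(r,(0,G),z)|\leq C\big(\|G\|_{H^4}+\|r\|_{H^3}\big)\|r\|_{H^3}\|r\|_{H^4}.$$
Finally $|\la\cR,z\ra|\leq\|\cR\|_{H^2}\|r\|_{H^4}$. The factors $\|r\|_{H^4}$ are absorbed by $a(r,z)$, and we get
$$\frac d{dt}\|r\|_{H^3}^2\leq C\big(1+\|V\|_{H^4}+\|G\|_{H^4}^2+\|r\|_{H^3}^2\big)\|r\|_{H^3}^2+C\|\cR\|_{H^2}^2.$$
As long as $\|r\|_{H^3}\leq1$, Gr\"onwall's lemma gives $\|r\|_{H^3}\leq C_M\varrho$ with $C_M\geq1$. We take $\delta_M:=1/(2C_M)$ and conclude by continuity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem-Analytic}]
We use Gevrey norms, following Foias and Temam \cite{FT}. No smallness of $\bar y$ is needed, because the term of highest order in Lemma \ref{Lem-Comm} carries the factor $\sigma$. Let $L:=1+\sup_{[0,T]}\|\bar y\|_{H^3}$ and $t_*\in[0,T)$. For $t\geq t_*$, we apply Lemma \ref{Lem-Comm} with $j=3$ and $\sigma=t-t_*$. Set
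$$X(t):=\|m(D)\bar y(t)\|_{H^3},\qquad Z(t):=\|m(D)\bar y(t)\|_{H^4},\qquad c_0:=\min(\nu,\eta).$$
Testing the equation against $\mathsf M(D)^2\bar y$ and using $0\leq\partial_tm\leq|k|m$, we find
$$\frac12\frac d{dt}X^2+c_0(Z^2-X^2)\leq XZ+C_3(t-t_*)XZ^2+2C_3X^2Z.$$
As long as $X\leq2L$ and $2LC_3(t-t_*)\leq c_0/2$, this implies $\frac d{dt}X^2\leq C(1+L^2)X^2$. We also have $X(t_*)\leq L$. By continuity, there exists $\sigma_0\in(0,T/2]$, independent of $t_*$ and $R$, such that $X(t)\leq2L$ for $t_*\leq t\leq\min(T,t_*+\sigma_0)$. For $t\in[T/2,T]$, we choose $t_*=t-\sigma_0$ and let $R\to\infty$. We obtain $\|e^{\sigma_0|D|}\bar y(t)\|_{H^3}\leq2L$, and the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ADFL} M.~Acheritogaray, P.~Degond, A.~Frouvelle, and J.-G. Liu. Kinetic formulation and global existence for the Hall-magneto-hydrodynamics system. {\em Kinet. Relat. Models}, 4:901--918, 2011.

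\bibitem{ACU} F.~Alabau-Boussouira, P.~Cannarsa, and C.~Urbani. Exact controllability to eigensolutions for evolution equations of parabolic type via bilinear control. {\em NoDEA Nonlinear Differential Equations Appl.}, 29, 2022.

\bibitem{AE} J.~Apraiz and L.~Escauriaza. Null-control and measurable sets. {\em ESAIM Control Optim. Calc. Var.}, 19:239--254, 2013.

\bibitem{Badra} M.~Badra. Local controllability to trajectories of the magnetohydrodynamic equations. {\em J. Math. Fluid Mech.}, 16:631--660, 2014.

\bibitem{BHPS} V.~Barbu, T.~Hav\^arneanu, C.~Popa, and S.~S. Sritharan. Local exact controllability for the magnetohydrodynamic equations revisited. {\em Adv. Differential Equations}, 10:481--504, 2005.

\bibitem{CDL} D.~Chae, P.~Degond, and J.-G. Liu. Well-posedness for Hall-magnetohydrodynamics. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 31:555--565, 2014.

\bibitem{Coron96} J.-M. Coron. On the controllability of the 2-D incompressible Navier--Stokes equations with the Navier slip boundary conditions. {\em ESAIM Control Optim. Calc. Var.}, 1:35--75, 1996.

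\bibitem{CF} J.-M. Coron and A.~V. Fursikov. Global exact controllability of the 2D Navier--Stokes equations on a manifold without boundary. {\em Russian J. Math. Phys.}, 4:429--448, 1996.

\bibitem{CMS} J.-M. Coron, F.~Marbach, and F.~Sueur. Small-time global exact controllability of the Navier--Stokes equation with Navier slip-with-friction boundary conditions. {\em J. Eur. Math. Soc.}, 22:1625--1673, 2020.

\bibitem{DT} R.~Danchin and J.~Tan. The global solvability of the Hall-magnetohydrodynamics system in critical Sobolev spaces. arXiv:1912.09194.

\bibitem{DRX} N.~De~Nitti, M.~Rissel, and Z.~Xu. Controllability of incompressible MHD via degenerate magnetic forcing. arXiv:2612.26130.

\bibitem{DS} E.~Dumas and F.~Sueur. On the weak solutions to the Maxwell--Landau--Lifshitz equations and to the Hall-magneto-hydrodynamic equations. {\em Comm. Math. Phys.}, 330:1179--1225, 2014.

\bibitem{EGG} S.~Ervedoza, O.~Glass, and S.~Guerrero. Local exact controllability for the two- and three-dimensional compressible Navier--Stokes equations. {\em Comm. Partial Differential Equations}, 41:1660--1691, 2016.

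\bibitem{EMZ} L.~Escauriaza, S.~Montaner, and C.~Zhang. Analyticity of solutions to parabolic evolutions and applications. {\em SIAM J. Math. Anal.}, 49:4064--4092, 2017.

\bibitem{FGGP} E.~Fern\'andez-Cara, M.~Gonz\'alez-Burgos, S.~Guerrero, and J.-P. Puel. Null controllability of the heat equation with boundary Fourier conditions: the linear case. {\em ESAIM Control Optim. Calc. Var.}, 12:442--465, 2006.

\bibitem{FCG} E.~Fern\'andez-Cara and S.~Guerrero. Global Carleman inequalities for parabolic systems and applications to controllability. {\em SIAM J. Control Optim.}, 45:1395--1446, 2006.

\bibitem{FT} C.~Foias and R.~Temam. Gevrey class regularity for the solutions of the Navier--Stokes equations. {\em J. Funct. Anal.}, 87:359--369, 1989.

\bibitem{FI96} A.~V. Fursikov and O.~Yu. Imanuvilov. {\em Controllability of Evolution Equations}. Lecture Notes Series 34, Seoul National University, 1996.

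\bibitem{FI99} A.~V. Fursikov and O.~Yu. Imanuvilov. Exact controllability of the Navier--Stokes and Boussinesq equations. {\em Russian Math. Surveys}, 54:565--618, 1999.

\bibitem{Glass} O.~Glass. Exact boundary controllability of 3-D Euler equation. {\em ESAIM Control Optim. Calc. Var.}, 5:1--44, 2000.

\bibitem{NoSlip} Global controllability of the Navier--Stokes equations with no-slip walls. Preprint, arXiv:2612.21185.

\bibitem{HS} V.~Hern\'andez-Santamar\'ia. A Lebeau--Robbiano approach to the controllability of the Boussinesq system with a reduced number of controls. arXiv:2608.12815.

\bibitem{Hochgerner} S.~Hochgerner. Nonlinear feedback, double bracket dissipation and port control of Lie--Poisson systems. arXiv:2307.09235.

\bibitem{JS} J.~Jung and J.~Shin. Eventual regularity and asymptotic behavior of Leray--Hopf weak solutions for the Hall-MHD system. arXiv:2606.03542.

\bibitem{LR} G.~Lebeau and L.~Robbiano. Contr\^ole exact de l'\'equation de la chaleur. {\em Comm. Partial Differential Equations}, 20:335--356, 1995.

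\bibitem{LSZ} J.~Liao, F.~Sueur, and P.~Zhang. Global small-time approximate null and Lagrangian controllability of the viscous non-resistive MHD system in a 3D domain with Navier type boundary conditions. arXiv:2505.07366.

\bibitem{Lighthill} M.~J. Lighthill. Studies on magneto-hydrodynamic waves and other anisotropic wave motions. {\em Philos. Trans. Roy. Soc. London Ser. A}, 252:397--430, 1960.

\bibitem{RW} M.~Rissel and Y.-G. Wang. Small-time global approximate controllability for incompressible MHD with coupled Navier slip boundary conditions. arXiv:2203.10758.

\bibitem{Taylor} M.~E. Taylor. {\em Partial Differential Equations I. Basic Theory}. Second edition, Springer, 2011.

\bibitem{TS} A.~Tendani~Soler. Local exact controllability to constant trajectories for Navier--Stokes--Korteweg model. arXiv preprint, 2022.

\bibitem{Vessella} S.~Vessella. A continuous dependence result in the analytic continuation problem. {\em Forum Math.}, 11:695--703, 1999.

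\bibitem{Weng} S.~Weng. On analyticity and temporal decay rates of solutions to the viscous resistive Hall-MHD system. arXiv:1412.8239.

\end{thebibliography}
\end{document}
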